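\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\vol{{\rm Vol}}
\def\conv{{\rm conv}}

\begin{document}
\title{A note on the Rogers--Shephard inequality for Orlicz addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We work with non-empty compact convex subsets of $\RR^d$, and reserve the word \emph{body} for those having interior points. The support function of $A$ is $h_A$. The mixed volume $V$ is the symmetric, Minkowski multilinear function of $d$ such sets for which $V(A,\dots,A)=\vol(A)$, and $A[j]$ stands for an argument repeated $j$ times. Mixed volumes are non-negative and increase with each argument. Two further properties will be needed. First, for a fixed list $\CC$ of $d-j$ sets, $\Phi(A)=V(A[j],\CC)$ is a valuation, that is,
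\begin{equation}\label{eq:val}
\Phi(A\cup B)+\Phi(A\cap B)=\Phi(A)+\Phi(B)\qquad\text{whenever $A\cup B$ is convex.}
\end{equation}
Second, if $A_1,\dots,A_k$ lie in a $k$-dimensional subspace and $\pi$ is the orthogonal projection onto its complement, then
\begin{equation}\label{eq:proj}
d!\,V(A_1,\dots,A_k,B_1,\dots,B_{d-k})=k!\,V(A_1,\dots,A_k)\cdot (d-k)!\,V(\pi B_1,\dots,\pi B_{d-k}).
\end{equation}
All of this may be found in Sections 5.1, 5.3 and 6.1 of \cite{Schneider-book}.

Rogers and Shephard \cite{RS1,RS2} proved that a convex body $K\subset\RR^n$ with $0\in K$ satisfies
\[
\vol(K-K)\le\binom{2n}{n}\vol(K)\qquad\text{and}\qquad \vol(\conv(K\cup -K))\le 2^n\vol(K).
\]
These are the cases $p=1$ and $p=\infty$ of a sharp bound for the $L_p$ sum of $K$ and $-K$. That bound was found in the plane by Bianchini and Colesanti \cite{BC}, and recently in all dimensions by Kotrbat\'y and Mouamine \cite{KM}, as a consequence of their proof of Godbersen's conjecture.

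The $L_p$ sums belong to the larger family of Orlicz sums \cite{GHW2,XJL}. Let $\varphi:\RR_+^m\to\RR_+$ be continuous, convex, non-decreasing in each variable and zero exactly at the origin. The Orlicz sum of compact convex sets $K_1,\dots,K_m$ containing the origin has support function
\[
u\mapsto\inf\{\lambda>0:\ \varphi(h_{K_1}(u)/\lambda,\dots,h_{K_m}(u)/\lambda)\le 1\}.
\]
We use the equivalent description by $M$-addition, see Gardner, Hug and Weil \cite{GHW1,GHW2}. A convex body $M\subset\RR^m_+$ is \emph{anti-blocking} if $t\in M$ and $0\le s\le t$ (coordinatewise) imply $s\in M$. For such $M$ let
\[
\oplus_M(K_1,\dots,K_m)=\bigcup_{t\in M}\,(t_1K_1+\dots+t_mK_m).
\]
This set is compact and convex, being a linear image of $\{(t,x_1,\dots,x_m): t\in M,\ x_i\in t_iK_i\}$, and its support function is $h_M(h_{K_1},\dots,h_{K_m})$. The Orlicz sum is obtained for
\[
M=\{t\in\RR_+^m:\ \langle t,s\rangle\le1\text{ whenever }\varphi(s)\le1\}.
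\]
The positive part of the unit ball of $\ell_q^m$, where $1/p+1/q=1$, gives the $L_p$ sum. A \emph{box} $\prod_i[0,b_i]$ gives the Minkowski combination $\sum_i b_iK_i$.

For $m=2$ the set $D_MK=\oplus_M(-K,K)$ is the Orlicz difference body of $K$. Jin and Yuan \cite{JY} proved a sharp Rogers--Shephard inequality for Orlicz difference bodies of planar sets, which leaves the following question.

\begin{problem}\label{prob}
Given $M$ and $n$, what is the largest value of $\vol(D_MK)/\vol(K)$ over convex bodies $K\subset\RR^n$ with $0\in K$, and which bodies attain it?
\end{problem}

For $n\ge3$ we know of no answer beyond the $L_p$ sums of \cite{KM} and their weighted variants. Here we answer the question for every $M$ and $n$. For an integer $a\ge0$ let $\nu_a$ be the measure on $\RR_+$ with $\nu_a([0,t])=t^a$, so that $\nu_0$ is the unit mass at $0$. For a multi-index $\alpha$ write $|\alpha|=\sum\alpha_i$, $\alpha!=\prod\alpha_i!$ and
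\[
\mu_\alpha(M)=(\nu_{\alpha_1}\times\dots\times\nu_{\alpha_m})(M).
\]
These numbers are positive, since $M$ contains a cube $[0,\varepsilon]^m$.

\begin{theorem}\label{thm:one}
Let $M\subset\RR_+^2$ be an anti-blocking body and $K\subset\RR^n$ a convex body with $0\in K$. Then
\[
\vol(D_MK)\le\sum_{k=0}^n\binom nk^2\mu_{(k,n-k)}(M)\,\vol(K).
\]
Unless $M$ is a box, equality holds exactly when $K$ is a simplex with a vertex at the origin.
\end{theorem}

The same proof applies to Schneider's difference bodies of higher order \cite{Schneider70}. Fix $r\ge1$, let $\iota_1,\dots,\iota_r:\RR^n\to(\RR^n)^r$ be the coordinate embeddings, and put $\iota_0x=(-x,\dots,-x)$. For an anti-blocking body $M\subset\RR_+^{r+1}$, with coordinates numbered from $0$ to $r$, define
\[
D_MK=\oplus_M(\iota_0K,\iota_1K,\dots,\iota_rK)\subset\RR^{rn}.
\]
Theorem \ref{thm:one} is the case $r=1$ of the next statement.

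\begin{theorem}\label{thm:main}
Let $M\subset\RR_+^{r+1}$ be an anti-blocking body and $K\subset\RR^n$ a convex body with $0\in K$. Then
\[
\vol(D_MK)\le c_n(M)\,\vol(K)^r,\qquad\text{where}\quad c_n(M)=\sum_{|\alpha|=rn}\mu_\alpha(M)\prod_{i=0}^r\binom n{\alpha_i}.
\]
If $M$ is not a box, equality holds exactly for simplices with a vertex at the origin. If $M$ is a box, it holds exactly for simplices.
\end{theorem}

For $M=[0,1]^{r+1}$ the constant is $\binom{rn+n}{n}$, and this is the theorem of Schneider \cite{Schneider70}.

Two estimates go into the proof. The first, which is the new ingredient, says that Minkowski's expansion of the volume of a sum survives for $M$-sums as an inequality.

\begin{lemma}\label{lem:expansion}
Let $M\subset\RR^m_+$ be an anti-blocking body and let $K_1,\dots,K_m\subset\RR^d$ be compact convex sets containing the origin. For $0\le j\le d$ and any list $\CC$ of $d-j$ compact convex sets,
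\[
V\big(\oplus_M(K_1,\dots,K_m)[j],\CC\big)\le\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,\mu_\alpha(M)\,V(K_1[\alpha_1],\dots,K_m[\alpha_m],\CC).
\]
\end{lemma}

For the volume of the $L_p$ sum of $K$ and $-K$ this bound is in \cite[Section 5]{KM}. It is derived there by a different argument, which estimates the length of the set of parameters $t$ for which a given point lies in $(1-t)^{1/q}K-t^{1/q}K$.

The second estimate is the Godbersen inequality of order $r$. It is due to Kotrbat\'y and Mouamine \cite{KM}, and is written out for general $r$ in \cite{FPS,FKMW}. We recall their short proof.

\begin{lemma}[Kotrbat\'y and Mouamine]\label{lem:KM}
Let $K\subset\RR^n$ be a convex body and $|\alpha|=rn$. Then
\[
\frac{(rn)!}{\alpha!}\,V(\iota_0K[\alpha_0],\dots,\iota_rK[\alpha_r])\le\prod_{i=0}^r\binom n{\alpha_i}\,\vol(K)^r .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:proj}, a mixed volume vanishes if more than $n$ of its arguments lie in one $n$-dimensional subspace. So we may assume that all $\alpha_i\le n$. Let $\epsilon_0,\dots,\epsilon_r$ be the coordinate embeddings of $\RR^n$ into $(\RR^n)^{r+1}$, let $\Delta x=(x,\dots,x)$, and put
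\[
Z=(rn+n)!\;V(\Delta K[n],\epsilon_0K[\alpha_0],\dots,\epsilon_rK[\alpha_r]).
\]
Applying the volume preserving map $(x_0,\dots,x_r)\mapsto(x_0,x_1-x_0,\dots,x_r-x_0)$ and then \eqref{eq:proj}, we get
\[
Z=n!\,\vol(K)\cdot(rn)!\,V(\iota_0K[\alpha_0],\dots,\iota_rK[\alpha_r]).
\]
Now replace $\Delta K$ by the larger set $\sum_i\epsilon_iK$ and expand. The only non-zero terms contain every $\epsilon_iK$ exactly $n$ times, whence
\[
Z\le\frac{n!}{\prod_i(n-\alpha_i)!}\,\big(n!\,\vol(K)\big)^{r+1}.\qedhere
\]
\end{proof}

Granting Lemma \ref{lem:expansion}, we can already identify the best constant. That there are no further extremal bodies will be shown at the end of the note.

\begin{proof}[Proof of Theorem \ref{thm:main}: the inequality and its sharpness]
Lemma \ref{lem:expansion} with $j=d=rn$ reads
\begin{equation}\label{eq:step}
\vol(D_MK)\le\sum_{|\alpha|=rn}\frac{(rn)!}{\alpha!}\,\mu_\alpha(M)\,V(\iota_0K[\alpha_0],\dots,\iota_rK[\alpha_r]),
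\end{equation}
and by Lemma \ref{lem:KM} the right hand side is at most $c_n(M)\vol(K)^r$.

Next let $T=\{x\in\RR^n_+:\|x\|_1\le1\}$. A point $y=(y_1,\dots,y_r)$ lies in $D_MT$ if and only if there are $x_0,\dots,x_r\in\RR_+^n$ with
\[
y_i=x_i-x_0\quad(1\le i\le r)\qquad\text{and}\qquad(\|x_0\|_1,\dots,\|x_r\|_1)\in M.
\]
For each $y$, the equations $y_i=x_i-x_0$ have exactly one solution in which the coordinatewise minimum of $x_0,\dots,x_r$ is zero. Every other non-negative solution is larger, so it is enough to test this one for membership in $M$.

Sort these minimal solutions by a map $\sigma:\{1,\dots,n\}\to\{0,\dots,r\}$ such that the $l$-th coordinate of $x_{\sigma(l)}$ is zero for every $l$. For almost every $y$ there is only one such $\sigma$. Given $\sigma$, the vector $x_i$ has $\alpha_i=n-|\sigma^{-1}(i)|$ free non-negative coordinates. The linear map from these $rn$ coordinates to $y$ preserves volume, because it and its inverse have integer matrices. The image of Lebesgue measure on $\RR_+^a$ under $\|\cdot\|_1$ is $\nu_a/a!$, so $\sigma$ contributes $\mu_\alpha(M)/\alpha!$ to the volume. Counting the maps $\sigma$ with a given $\alpha$ yields
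\[
\vol(D_MT)=\sum_{|\alpha|=rn,\ \alpha_i\le n}\frac{n!}{\prod_i(n-\alpha_i)!}\cdot\frac{\mu_\alpha(M)}{\alpha!}=\frac{c_n(M)}{(n!)^r}=c_n(M)\vol(T)^r.
\]
The ratio $\vol(D_MK)/\vol(K)^r$ is invariant under invertible linear maps, so all simplices with a vertex at the origin give equality. If $M$ is a box, the ratio is also translation invariant, and all simplices give equality.
\end{proof}

We postpone the proof of Lemma \ref{lem:expansion} in order to record some special cases. For $L_p$ addition $\mu_\alpha(M)$ is a Dirichlet integral, and we obtain the $L_p$ form of Schneider's inequality.

\begin{cor}\label{cor:Lp}
Let $1<p\le\infty$ and $1/p+1/q=1$. For a convex body $K\subset\RR^n$ with $0\in K$,
\[
\vol(\iota_0K+_p\dots+_p\iota_rK)\le\frac{\vol(K)^r}{\Gamma(1+rn/q)}\sum_{|\alpha|=rn}\ \prod_{i=0}^r\binom n{\alpha_i}\Gamma\Big(1+\frac{\alpha_i}q\Big),
\]
with equality exactly for simplices with a vertex at the origin.
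\end{cor}

For $r=1$ this is the theorem of \cite{KM}. For $p=\infty$ it concerns a convex hull and the constant is $(r+1)^n(n!)^r/(rn)!$; compare the higher order inequalities of Fry\v{s} and Kotrbat\'y \cite{FK}. Here are three variants of Theorem \ref{thm:one}, in which $V_j$ denotes the $j$-th intrinsic volume.

\begin{cor}\label{cor:variants}
Let $M\subset\RR^2_+$ be an anti-blocking body and let $K,L\subset\RR^n$ be convex bodies containing the origin. Then
\begin{align*}
\vol(K\cap L)\,\vol(\oplus_M(-K,L))&\le c_n(M)\,\vol(K)\vol(L),\\
V_j(D_MK)&\le c_j(M)\,V_j(K)\qquad(1\le j\le n).
\end{align*}
If $K$ has a center of symmetry, not necessarily the origin, then
\[
\vol(D_MK)\le\sum_{k=0}^n\binom nk\mu_{(k,n-k)}(M)\,\vol(K).
\]
None of the constants can be lowered.
\end{cor}

\begin{proof}
For the first inequality combine Lemma \ref{lem:expansion} with the bound
\[
\vol(K\cap L)\,V(-K[k],L[n-k])\le\binom nk\vol(K)\vol(L)
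\]
of Artstein-Avidan, Chor and Ostrover \cite[Corollary 3.1]{ACO}, which is trivial for $k=0,n$. Equality holds for $K=L=T$.

For the second, note that $D_M$ commutes with orthogonal projections. Apply Theorem \ref{thm:one} to the $j$-dimensional projections of $K$ and use Kubota's formula. Bodies tending to a $j$-dimensional simplex with a vertex at the origin show that the constant is optimal.

In the third, $V(-K[k],K[n-k])=\vol(K)$ for all $k$, so Lemma \ref{lem:expansion} suffices. For $K=[0,1]^n$, a point $y$ with negative and positive parts $y^-,y^+$ lies in $D_MK$ exactly when $(\|y^-\|_\infty,\|y^+\|_\infty)\in M$. An orthant with $k$ negative coordinates thus contributes $\mu_{(k,n-k)}(M)$, and equality holds.
\end{proof}

For $L_p$ addition the last of these inequalities was proved in \cite{KM}.

Lemma \ref{lem:expansion} is proved by removing one summand at a time. This produces mixed volumes even when we start from a volume, which is the reason for carrying the list $\CC$. A single step is the following.

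\begin{lemma}\label{lem:sweep}
Let $(U_s)_{0\le s\le b}$ be a decreasing family of non-empty subsets of $\RR^d$ such that $\{(s,x):x\in U_s\}$ is compact and convex. Let $L$ be a compact convex set with $0\in L$, and put $W=\bigcup_{s}(U_s+sL)$. Then for $1\le j\le d$ and any list $\CC$ of $d-j$ compact convex sets,
\[
V(W[j],\CC)\le\sum_{i=0}^j\binom ji\int_{[0,b]}V(U_s[j-i],L[i],\CC)\,d\nu_i(s).
\]
\end{lemma}

\begin{proof}
Write $\Phi(A)=V(A[j],\CC)$ and $Q_s=U_s+sL$. For a closed interval $I\subset[0,b]$ let $W_I=\bigcup_{s\in I}Q_s$. This is a linear image of $\{(s,x,y):s\in I,\ x\in U_s,\ y\in sL\}$, and so it is compact and convex. The sets $W_{[0,s]}$ and $W_{[s,s+\delta]}$ have the convex union $W_{[0,s+\delta]}$, and their intersection contains $Q_s$. By \eqref{eq:val} and monotonicity,
\begin{equation}\label{eq:increment}
\Phi(W_{[0,s+\delta]})-\Phi(W_{[0,s]})\le\Phi(W_{[s,s+\delta]})-\Phi(Q_s).
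\end{equation}
As the $U_s$ decrease and $0\in L$, we have $W_{[s,s+\delta]}\subset Q_s+\delta L$. Hence
\begin{equation}\label{eq:crude}
\Phi(W_{[s,s+\delta]})-\Phi(Q_s)\le j\delta\,V(Q_s[j-1],L,\CC)+O(\delta^2),
\end{equation}
uniformly in $s$, since all the sets lie in a fixed ball. Moreover,
\[
j\,V(Q_s[j-1],L,\CC)=\sum_{i=1}^j\binom ji\,i s^{i-1}\,V(U_s[j-i],L[i],\CC).
\]
The mixed volumes on the right are monotone in $s$, so this function is Riemann integrable. Sum \eqref{eq:increment} over a partition of $[0,b]$ into intervals of length $\delta$, use \eqref{eq:crude}, and let $\delta\to0$. This bounds $\Phi(W)-\Phi(U_0)$ by the terms with $i\ge1$ in the statement, and $\Phi(U_0)$ is the term with $i=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
We use induction on $m$, for all $j$ and $\CC$ at once. If $j=0$ or $m=1$, the two sides are equal. Otherwise let $b=\max_{t\in M}t_m$, and for $0\le s\le b$ put
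\[
M_s=\{t'\in\RR_+^{m-1}:(t',s)\in M\},\qquad U_s=\bigcup_{t'\in M_s}(t'_1K_1+\dots+t'_{m-1}K_{m-1}).
\]
The slices $M_s$ decrease. The slice $M_0$ is also the projection of $M$, and $M_s\supset(1-s/b)M_0$, so $M_s$ is an anti-blocking body for $s<b$. The set $\{(s,x):x\in U_s\}$ is a linear image of the compact convex set $\{(t,x_1,\dots,x_{m-1}):t\in M,\ x_i\in t_iK_i\}$. Thus Lemma \ref{lem:sweep} applies with $L=K_m$ and $W=\oplus_M(K_1,\dots,K_m)$.

For $s<b$ the induction hypothesis, with the list $(K_m[i],\CC)$, gives
\begin{equation}\label{eq:slice}
V(U_s[j-i],K_m[i],\CC)\le\sum_{|\beta|=j-i}\frac{(j-i)!}{\beta!}\,\mu_\beta(M_s)\,V(K_1[\beta_1],\dots,K_{m-1}[\beta_{m-1}],K_m[i],\CC).
\end{equation}
We insert this into Lemma \ref{lem:sweep}, noting that no $\nu_i$ has an atom at $b$. For $\alpha=(\beta,i)$ we have
\[
\binom ji\frac{(j-i)!}{\beta!}=\frac{j!}{\alpha!}\qquad\text{and}\qquad\int_{[0,b]}\mu_\beta(M_s)\,d\nu_i(s)=\mu_\alpha(M),
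\]
which completes the induction.
\end{proof}

It remains to find all the extremal bodies. The position of the origin is detected by the quantity
\[
\omega(K)=\int_{S^{n-1}}\min\{h_K(u),h_K(-u)\}\,dS_K(u).
\]
Here $S_K$ is the surface area measure, for which $nV(K[n-1],L)=\int h_L\,dS_K$.

\begin{lemma}\label{lem:strict}
Let $K\subset\RR^n$ be a convex body with $0\in K$ and $\omega(K)>0$. If equality holds in \eqref{eq:step}, then $M$ is a box.
\end{lemma}

\begin{proof}
We argue by induction on $r$. Let $r=1$ and suppose that $M$ is not a box. In the proof of Lemma \ref{lem:expansion} we then have $M_s=[0,\rho(s)]$ and $Q_s=\rho(s)A+sK$, where $A=-K$. The function $\rho$ is concave and non-increasing, and on $[0,b)$ it is positive and not constant. So there are a non-degenerate closed interval $J\subset(0,b)$ and $c\in(0,1]$ such that
\[
\rho(s')\le\rho(s)-c(s'-s)\qquad\text{for all }s\le s'\text{ in }J.
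\]
Let $\rho_0=\min_J\rho>0$. We improve \eqref{eq:crude} for $[s,s+\delta]\subset J$. Put $R=(\rho(s)-c\delta)A+sK$, and note that $\rho(s)-c\delta\ge\rho(s+\delta)\ge\rho_0$. Then $Q_s=R+\delta cA$, and for $0\le\theta\le1$,
\[
Q_{s+\theta\delta}\subset R+\delta\big((1-\theta)cA+\theta K\big)\subset R+\delta\,\conv(cA\cup K).
\]
Consequently
\begin{align*}
\vol(W_{[s,s+\delta]})-\vol(Q_s)&\le\delta\int\big(\max\{ch_A,h_K\}-ch_A\big)\,dS_R+O(\delta^2)\\
&=\delta\int\big(h_K-\min\{ch_A,h_K\}\big)\,dS_R+O(\delta^2)\\
&\le n\delta\,V(Q_s[n-1],K)-\delta c\rho_0^{\,n-1}\omega(K)+O(\delta^2).
\end{align*}
In the last line we used $R\subset Q_s$ and $S_R\ge\rho_0^{\,n-1}S_A$. The latter follows by expanding $S_R$ into mixed area measures, which are non-negative. Summing as in Lemma \ref{lem:sweep}, we find that the two sides of \eqref{eq:step} differ by at least $c\rho_0^{\,n-1}|J|\,\omega(K)>0$.

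Now let $r\ge2$ and assume equality in \eqref{eq:step}. Then, for every $i$, equality holds in \eqref{eq:slice} for $\nu_i$-almost every $s$, where $j=rn$ and the removed summand is $\iota_rK$. Take $i=n$, and let $\pi$ be the projection of $(\RR^n)^r$ onto the first $r-1$ factors. By \eqref{eq:proj}, each mixed volume in \eqref{eq:slice} is the same positive multiple of the mixed volume obtained by deleting $\iota_rK[n]$ and applying $\pi$ to the other arguments. The maps $\pi\iota_0,\dots,\pi\iota_{r-1}$ are the embeddings of order $r-1$, and $\pi U_s=D_{M_s}K$. So equality holds in \eqref{eq:step} for $M_s$, and by induction $M_s$ is a box for almost every $s\in(0,b)$.

The same is true of the slices of $M$ in every coordinate direction. Indeed, any permutation of $\iota_0,\dots,\iota_r$ is induced by a volume preserving linear map of $(\RR^n)^r$. This is clear for permutations fixing $\iota_0$, while
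\[
(y_1,\dots,y_r)\mapsto(-y_1,y_2-y_1,\dots,y_r-y_1)
\]
exchanges $\iota_0$ with $\iota_1$ and fixes the others.

Let $b_i=\max_{t\in M}t_i$, and let $e_0,\dots,e_r$ be the standard basis of $\RR^{r+1}$. Letting $s\to0$, we see that each section $M\cap\{t_i=0\}$ is a box, necessarily $\prod_{l\ne i}[0,b_l]$. As there are at least three coordinates, it follows that $b_le_l+b_re_r\in M$ for every $l<r$. Hence each slice $M_s$ in the direction $e_r$ contains all the points $b_le_l$ with $l<r$. Almost every such slice is a box, and therefore contains $(b_0,\dots,b_{r-1})$. Letting $s\to b_r$ gives $(b_0,\dots,b_r)\in M$, so $M$ is a box.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: the extremal bodies]
Suppose that $\vol(D_MK)=c_n(M)\vol(K)^r$. Then equality holds in \eqref{eq:step}. Since all $\mu_\alpha(M)$ are positive, it also holds in Lemma \ref{lem:KM} for every $\alpha$. For $\alpha=(1,n-1,n,\dots,n)$ this says, by \eqref{eq:proj}, that
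\[
V(-K,K[n-1])=n\vol(K).
\]
It is classical that, unless $K$ is a simplex, some translate of $-K$ lies in $\lambda K$ for some $\lambda<n$; see \cite[\S6.1]{Grunbaum}. By monotonicity of mixed volumes, $K$ is therefore a simplex.

If $M$ is not a box, Lemma \ref{lem:strict} gives in addition $\omega(K)=0$. The facets of a simplex have no common point, so some facet misses the origin. Its outer unit normal $u$ is an atom of $S_K$ and satisfies $h_K(u)>0$, which forces $h_K(-u)=0$. Thus the origin minimizes $\langle\cdot,u\rangle$ on $K$, and so it is the vertex opposite to that facet.
\end{proof}

\begin{remark}
Every coefficient in the case $j=d$ of Lemma \ref{lem:expansion} is optimal. Given $\alpha$ with $|\alpha|=d$, take bodies $K_i\ni0$ in mutually orthogonal subspaces of dimensions $\alpha_i$. Their $M$-sum consists of the points $\sum_ix_i$ for which the vector of gauges $(\|x_i\|_{K_i})_i$ lies in $M$, so its volume is $\mu_\alpha(M)\prod_i\vol_{\alpha_i}(K_i)$. By \eqref{eq:proj}, this equals the only non-zero term on the right hand side.
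\end{remark}

\end{document}
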